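\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\tH}{\widetilde H}
\newcommand{\tE}{\widetilde E}
\newcommand{\tA}{\widetilde A}
\newcommand{\eff}{\overline{\operatorname{Eff}}}
\newcommand{\mov}{\overline{\operatorname{Mov}}}
\newcommand{\nef}{\operatorname{Nef}}
\newcommand{\Sym}{\operatorname{Sym}}

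\title[The cotangent bundle of a K3 and the Hilbert square]{Positivity of the cotangent bundle of a K3 surface beyond the cones of the Hilbert square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gounelas and Ottem computed the nef and pseudoeffective cones of the projectivised cotangent bundle of a K3 surface in certain degrees, by restricting extremal divisors from the Hilbert square. For a very general K3 surface of any degree we decide exactly when these restrictions are extremal. A flop of the Hilbert square always makes the pseudoeffective cone larger than predicted, and a second divisorial contraction always does the same to the nef cone. In both cases we confine the slope to a short explicit interval. In degree six the nef slope lies between $\sqrt5-1$ and $26/21$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

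Nakayama proved that the cotangent bundle of a projective K3 surface $S$ is not pseudoeffective \cite{Nak}. One can therefore ask how much it must be twisted to become pseudoeffective, or nef. Suppose that $\operatorname{Pic}(S)$ is generated by a polarisation $H$ of degree $d=2t$, and let $L$ be the tautological class on $E=\PP(\Omega^1_S)$. The problem is to find the slopes $\alpha_e$ and $\alpha_n$ with
\[
\eff(E)=\langle H,L+\alpha_eH\rangle,\qquad \nef(E)=\langle H,L+\alpha_nH\rangle .
\]

Gounelas and Ottem \cite{GO} view $E$ as the exceptional divisor of the Hilbert square $S^{[2]}$. Each of the cones $\eff(S^{[2]})$ and $\nef(S^{[2]})$ has one ray coming from the Hilbert--Chow morphism, and a \emph{second ray}, which Bayer and Macr\`i \cite{BM} computed in terms of the equations
\begin{align}
u^2-4tv^2&=5,\label{P5}\\
a^2-tb^2&=1.\label{P1}
\end{align}
From now on $(u,v)$ and $(a,b)$ denote the minimal positive solutions, when they exist. There are three cases. If \eqref{P5} is solvable, then $S^{[2]}$ has a flop; we call this the \emph{flop case}. Otherwise $S^{[2]}$ has a Lagrangian fibration if $t$ is a square, and a second divisorial contraction if it is not; we call these the \emph{Lagrangian} and \emph{divisorial cases}.

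By \cite[Theorem B]{GO}, the second nef ray restricts to an extremal ray in the Lagrangian and flop cases. The second pseudoeffective ray does so in the Lagrangian case, and in the divisorial case with $b$ even. The following was left open.

\begin{question}[{see \cite[Section 5.2]{GO}}]\label{mainq}
What is $\alpha_e$ in the flop case, and what is $\alpha_n$ in the divisorial case?
\end{question}

The Hilbert square was known to give the wrong answer in three degrees: for $\alpha_n$ when $d=4,6$ \cite[Section 4]{GO}, and for $\alpha_e$ when $d=2$, by Anella and H\"oring \cite{AH23}. We show that it gives the wrong answer in every degree covered by the question. This leads to a complete classification.

\begin{thmA}
Let $S$ be a very general polarised K3 surface of degree $2t$.
\begin{enumerate}[$(i)$]
\item The second ray of $\nef(S^{[2]})$ restricts to an extremal ray of $\nef(E)$ if and only if $t$ is a square or \eqref{P5} has a solution.
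\item The second ray of $\eff(S^{[2]})$ restricts to an extremal ray of $\eff(E)$ if and only if \eqref{P5} has no solution.
\end{enumerate}
\end{thmA}

The substance lies in the two ``only if'' statements. They concern the degrees
\[
d=4,6,12,14,16,20,24,\dots\qquad\text{and}\qquad d=2,10,22,38,58,62,\dots
\]
respectively. Part $(ii)$ holds for every $S$ of Picard number one. So does part $(i)$, except possibly in the divisorial case with $4\mid b$.

We deduce both statements from estimates for the missing slopes.

\begin{thmB}
Let $S$ be a very general polarised K3 surface of degree $2t$.
\begin{enumerate}[$(i)$]
\item In the flop case,
\[
\frac{u^2-4}{tuv}\ \le\ \alpha_e\ <\ \frac{u^2-3}{tuv}.
\]
\item In the divisorial case,
\[
\frac{2}{a\sqrt t}\left(\sqrt{4a^2-1}-\sqrt{a^2-1}\right)\ \le\ \alpha_n\ \le\ \frac{2}{tb}\left(a-\frac1{4(2a^2-1)}\right).
\]
\item If $d=6$, then $\sqrt5-1\le\alpha_n\le \frac{26}{21}$. In particular $1.2360<\alpha_n<1.2381$.
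\end{enumerate}
\end{thmB}

The natural point of comparison is $2/\sqrt t$, where $(L+\alpha H)^3$ vanishes. One always has $\alpha_e\le 2/\sqrt t\le\alpha_n$; see \cite{GO}, and \cite{AH21} for the K\"ahler setting. In $(i)$ the value $2/\sqrt t$ corresponds to the numerator $u^2-\frac52+O(u^{-2})$. In $(ii)$ the two bounds exceed $2/\sqrt t$ by amounts asymptotic to $1/(2a^2\sqrt t)$ and $1/(a^2\sqrt t)$. So Theorem B gives the distance of each missing slope from $2/\sqrt t$ up to a bounded factor, however large the solutions of the Pell equations are. We do not obtain the exact values asked for in Question \ref{mainq}. Section \ref{secfinal} says what remains.

Let us sketch the arguments. In the flop case, the flopped plane meets $E$ in a plane curve $C$. If a divisor on $S^{[2]}$ has degree $-m$ on the lines of the plane, its sections vanish to order at least $m$ along the plane. On $E$ the conormal bundle of $C$ only forces order $2m/3$, and we use this gap to produce new sections. In degree two, the blow-up of $C$ is the threefold studied in \cite{AH23}. In the divisorial case, the difficulty is to show that $E$ contains none of the contracted rational curves. Such a curve would give a highly cuspidal rational curve on $S$, usually in a non-primitive class, where Chen's nodality theorem \cite{Chen} does not apply. We exclude it by proving that the tangent bundle of the universal K3 surface is more positive than $T_S$. The same result gives the lower bound in the flop case. Using the universal family in this way is an idea of Clemens and Voisin \cite{Cle,Voi}, who applied it to hypersurfaces.

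\medskip
\noindent\textbf{Notation.} The ground field is $\mathbb C$, polarisations are primitive, and $\PP(G)$ is the space of rank one quotients of $G$. For a real divisor class $A$ we call $G\langle A\rangle$ nef or ample if $\OO_{\PP(G)}(1)+A$ is. Pullbacks of divisor classes are denoted by the same letter.

\section{Preliminaries}

Let $S$ have Picard number one, put $X=S^{[2]}$, and let $\pi:E\to S$ be the projection. On $E$ we have
\[
L^3=-24,\qquad L^2H=0,\qquad LH^2=2t,\qquad H^3=0 .
\]
The group $\operatorname{Pic}(X)$ is generated by the class $\tH$ induced by $H$ and by $B=\frac12E$, and
\[
\tH|_E=2H,\qquad B|_E=-L .
\]
The Beauville--Bogomolov--Fujiki form satisfies $q(\tH)=2t$, $q(B)=-2$, $q(\tH,B)=0$, and
\begin{equation}\label{fujiki}
x_1x_2x_3x_4=q(x_1,x_2)q(x_3,x_4)+q(x_1,x_3)q(x_2,x_4)+q(x_1,x_4)q(x_2,x_3).
\end{equation}
Cup product identifies $\HH^4(X,\QQ)$ with $\Sym^2\HH^2(X,\QQ)$; see \cite[Section 5]{HT}.

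\subsection{Birational geometry of the Hilbert square}
We collect the known results that we use. For (1) and (2) see \cite[Section 13]{BM} and \cite[Section 5]{DM}. For (3) see \cite{BM,vGK,GvG}, and also \cite[Section 3]{GO} when $b$ is even. For (4) see \cite[Theorem 1.1]{WW}, \cite[Section 5]{HT} and \cite[Remark 5.2]{DM}.

\begin{theorem}\label{known}
Let $S$ be a K3 surface of degree $2t$ and Picard number one.
\begin{enumerate}[$(1)$]
\item If $t$ is not a square, the second rays of $\eff(X)$ and $\mov(X)$ are spanned by
\[
D_0=b\tH-aB\qquad\text{and}\qquad N=a\tH-tbB .
\]
If $t$ is a square, both are spanned by $\tH-\sqrt tB$.
\item Cut the interior of $\mov(X)$ along the orthogonals of the classes $r\tH-sB$ with $r$ even and $s^2-tr^2=5$. The resulting chambers are the ample cones of the hyperk\"ahler birational models of $X$.
\item In the divisorial case $N$ is nef. The curves of $N$-degree zero are the fibres of a smooth $\PP^1$-fibration $\varphi:D\to S'$, where $D\subset X$ is a divisor and $S'$ is a K3 surface. We have $D\equiv\rho D_0$, with $\rho=1$ for $b$ odd and $\rho=2$ for $b$ even.
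\item In the flop case, the model $X^+$ adjacent to $X$ is the Mukai flop of a disjoint union of numerically equivalent Lagrangian planes. A line $\ell$ in such a plane satisfies $x\cdot\ell=\frac12q(x,2v\tH-uB)$, that is, $\tH\cdot\ell=2tv$ and $B\cdot \ell=u$.
\end{enumerate}
\end{theorem}

In (3) the surface $S'$ has Picard number one. Indeed, the symplectic form of $X$ is non-zero on $D$, so $\HH^2(S',\QQ)$ contains the transcendental Hodge structure of $X$, which has rank $21$. In (4) there is only one plane, since a Lagrangian plane has self-intersection $3$.

\subsection{Stability on plane curves}
The next lemma uses the standard gonality argument of \cite[Section 1]{BDELU}.

\begin{lemma}\label{stable}
Let $\nu:\Gamma\to\PP^2$ be the normalisation of an integral curve of degree at most $2u$. If $\HH^0(\Gamma,\omega_\Gamma\otimes\nu^*\OO(-u))\ne0$, then $\nu^*T_{\PP^2}$ is stable.
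\end{lemma}

\begin{proof}
Let $Q$ be a quotient line bundle of $\nu^*T_{\PP^2}(-1)$. It suffices to show $\deg Q>u$. By the Euler sequence $Q$ is globally generated, and it is non-trivial because the curve is not a line. A general $Z\in|Q|$ is reduced, embeds in $\PP^2$, and avoids the zeros of a given section of $\omega_\Gamma\otimes\nu^*\OO(-u)$. If $\deg Q\le u$, then $Z$ imposes independent conditions on plane curves of degree $u$, and hence on $|\omega_\Gamma|$. Riemann--Roch then gives $h^0(Q)=1$, a contradiction.
\end{proof}

\section{Negative curves on $\PP(\Omega^1_S)$}

In this section we prove the following restriction on curves in $E$.

\begin{theorem}\label{negcurve}
Let $S$ be very general of degree $2t$, where $t\ge5$ is not a square. Let $\Gamma\to E$ be a non-constant map from a smooth connected projective curve, with $(L+\frac2{\sqrt t}H)\cdot\Gamma\le0$. Then
\[
\HH^0(\Gamma,\omega_\Gamma\otimes\OO_\Gamma(L))\neq0 .
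\]
In particular $\Gamma$ is not rational.
\end{theorem}

Let $\cS\to\cM$ be the universal family over a component of a fine moduli space of polarised K3 surfaces of degree $2t$ with level structure. On a fibre $S$, the bundle $\cT=T_{\cS}|_S$ is an extension
\[
0\to T_S\to\cT\to H^\perp\otimes\OO_S\to0 .
\]
Here we identify $T_S$ with $\Omega^1_S$ by a symplectic form, and the tangent space of $\cM$ with $H^\perp\subset\HH^1(S,\Omega^1_S)$ by the Kodaira--Spencer map.

\begin{proposition}\label{univ}
If $t\ge5$ is not a square, then $\cT\langle\frac2{\sqrt t}H\rangle$ is ample on a general fibre $S$.
\end{proposition}

\begin{proof}
Put $k=\lfloor\sqrt t\rfloor\ge2$ and $\gamma=\max(1/k,2k/t)$, so that $\gamma<2/\sqrt t$. Ampleness is open in families, so it suffices to find one fibre on which $\cT\langle\gamma H\rangle$ is nef.

\emph{Step 1: the surface.} Take $S$ very general among the K3 surfaces with
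\[
\operatorname{Pic}(S)=\ZZ H\oplus\ZZ f,\qquad H^2=2t,\quad H\cdot f=k,\quad f^2=0 .
\]
A class $R=xH+yf$ with $x\neq0$ satisfies
\begin{equation}\label{degrees}
R^2=2x(tx+ky),\qquad f\cdot R=kx,\qquad H\cdot R=tx+\frac{R^2}{2x}.
\end{equation}
So there is at most one pair $\pm R$ of $(-2)$-classes, with $H\cdot R=t-1$ and $f\cdot R=k$. We may therefore assume that $H$ is ample and $f$ is nef. Let $p:S\to\PP^1$ be the elliptic fibration given by $f$.

The singular fibres of $p$ are $24$ irreducible nodal curves. Indeed, our surfaces have $18$ moduli, and only countably many of them have a given Jacobian fibration \cite[Chapter 11]{Huy}. Jacobian elliptic K3 surfaces with any other configuration of fibres have at most $17$ moduli.

\emph{Step 2: fibres and $(-2)$-curves.} On a smooth fibre, $\cT$ is an iterated extension of trivial bundles, so it is nef. Let $\nu:\PP^1\to S$ normalise a nodal fibre. Then $\nu^*\cT/T_{\PP^1}$ is an extension of $H^\perp\otimes\OO$ by the normal bundle $\omega_{\PP^1}$. Its class is the pullback map $H^\perp\to\HH^1(\PP^1,\omega_{\PP^1})$. This is the pairing with $f$, which is non-zero. Hence $\nu^*\cT/T_{\PP^1}\simeq\OO(-1)^2\oplus\OO^{18}$, and $\cT\langle H/k\rangle$ is nef on the fibre.

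If $R$ is a $(-2)$-curve, then $\cT|_R\otimes\OO_{\PP^1}(2)$ is nef. As $H\cdot R=t-1\ge 2k$, the bundle $\cT\langle H/k\rangle$ is nef on $R$ too.

Every other curve has $x>0$ and non-negative square. By \eqref{degrees}, $2f$ has degree at most that of $\frac{2k}tH$ on it. It remains to prove the following claim: \emph{if $\nu:\Gamma\to S$ is a map from a smooth curve with $n=f\cdot\Gamma>0$, then every quotient line bundle of $\nu^*\cT$ has degree at least $-2n$.}

\emph{Step 3: vector fields tangent to the discriminant.} Let $\cM'\subset\cM$ be the $18$-dimensional germ along which $f$ stays algebraic. Its tangent space is $V=\{H,f\}^\perp$. Let $\cT'\subset\cT$ be the preimage of $V\otimes\OO_S$. Since $\cT/\cT'\simeq\OO_S$, it suffices to prove the claim for $\cT'$.

The fibration extends to a map $\cS_{\cM'}\to\PP^1\times\cM'$, whose differential gives
\begin{equation}\label{dp}
0\to\OO_S(-2f)\to\cT'\to\cQ\to0,\qquad \cQ\subset p^*W,\qquad W=T_{\PP^1}\oplus(V\otimes\OO_{\PP^1}).
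\end{equation}
Let $G\subset W$ be the subsheaf of vectors tangent to the discriminant at the $24$ critical values. It has rank $19$ and degree $-22$. Near a node there are coordinates $s_i$ on $\cM'$ and $(\tau,s)$ on $\PP^1\times\cM'$ in which the map is $(z_1,z_2,s)\mapsto(z_1z_2,s)$. Then
\[
G=\langle\tau\partial_\tau,\ \partial_{s_i}\rangle,\qquad \cQ=\langle z_1\partial_\tau,\ z_2\partial_\tau,\ \partial_{s_i}\rangle .
\]
Away from the nodes $\cQ=p^*W$. In particular $p^*G\subset\cQ$.

We show that $\HH^0(G)=0$. A section of $G$ gives a section of $\cQ$. By \eqref{dp}, its component in $V\subset\HH^1(S,\Omega_S^1)$ lies in the image of $\HH^1(S,\OO_S(-2f))$. The subsheaf $\OO_S(-2f)\subset T_S\simeq\Omega^1_S$ is $p^*\omega_{\PP^1}$, and $\HH^1(S,p^*\omega_{\PP^1})=\HH^1(\PP^1,\omega_{\PP^1})$. So this image is $\mathbb Cf$, which meets $V$ trivially because $H\cdot f\ne0$. The section is thus a vector field on $\PP^1$ with $24$ zeros, and it vanishes.

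It follows that $G=\bigoplus\OO(g_i)$ with $g_i\le-1$ and $\sum(g_i+1)=-3$. We can therefore write $G=G'\oplus\OO(g)$, with $G'(2)$ globally generated and $g\ge-4$.

\emph{Step 4: proof of the claim.} Let $\OO(w)$ be the quotient of $W$ by the saturation of $G'$. As $W$ is globally generated, $w\ge0$. The inclusion $\OO(g)\to\OO(w)$ has simple zeros at $w-g$ of the critical values and no other zeros. Let $Z$ be the set of the corresponding $w-g$ nodes. By the local description above, the image of $\cQ$ in $\OO_S(wf)$ contains $I_Z(wf)$.

Suppose $Q$ is a quotient line bundle of $\nu^*\cT'$ of degree less than $-2n$. The pullbacks of $\OO_S(-2f)$ and $G'$ have no non-zero maps to $Q$. Hence $Q$ is the image of $\nu^*\cQ$ in $\nu^*\OO_S(wf)$. A fibre has multiplicity two at its node, so the ideal of each node has colength at most $n/2$ on $\Gamma$. Thus
\[
\deg Q\ge wn-(w-g)\frac n2=(w+g)\frac n2\ge-2n,
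\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negcurve}]
Since $L$ is positive on the fibres of $\pi$, the induced map $\nu:\Gamma\to S$ is non-constant, and $L\cdot\Gamma<0$.

Maps from smooth projective curves to fibres of $\cS\to\cM$ are parametrised by countably many smooth varieties over $\cM$. By generic smoothness, all of these are smooth over a very general point of $\cM$. So $\nu$ extends, over an analytic neighbourhood of $[S]$, to a map $\mathcal C\to\cS$ from a smooth family of curves. By the snake lemma,
\[
N_\nu:=\operatorname{coker}(T_\Gamma\to\nu^*T_S)\simeq\operatorname{coker}(T_{\mathcal C}|_\Gamma\to\nu^*\cT).
\]
Now consider the composition $T_\Gamma\to\nu^*T_S\simeq\nu^*\Omega^1_S\to\OO_\Gamma(L)$. If it were zero, then $\OO_\Gamma(L)$ would be a quotient of $N_\nu$, and hence of $\nu^*\cT$. This contradicts Proposition \ref{univ}. So the composition is a non-zero section of $\omega_\Gamma\otimes\OO_\Gamma(L)$.
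\end{proof}

\section{The cones of divisors}

Throughout this section $S$ has Picard number one.

\subsection{The divisorial case}
We use the notation of Theorem \ref{known}. The restrictions of $N$ and $D$ to $E$ are multiples of $L+\frac{2a}{tb}H$ and $L+\frac{2b}aH$, and $\frac{2b}a<\frac2{\sqrt t}<\frac{2a}{tb}$. We have $q(N)=2t$, $q(D)=-2\rho^2$ and $q(N,D)=0$.

\begin{lemma}\label{nofibre}
If $4\nmid b$, or if $S$ is very general, then $E$ contains no fibre of $\varphi:D\to S'$.
\end{lemma}

\begin{proof}
A fibre $\ell$ has $N\cdot\ell=0$, and $D\cdot\ell=-2$ by adjunction. Since $\tH=aN-tbD_0$, we get $\tH\cdot\ell=2tb/\rho$. Suppose that $\ell\subset E$. Then $H\cdot\ell=tb/\rho$ is the degree of a curve class on $S$, so it is divisible by $2t$. Thus $2\rho\mid b$. So $b$ is even, $\rho=2$, and $4\mid b$.

In particular $t\ge5$, as $b=2$ for $t=2$ and $b=1$ for $t=3$. Moreover $N\cdot\ell=0$ gives $(L+\frac2{\sqrt t}H)\cdot\ell<0$. For very general $S$ this contradicts Theorem \ref{negcurve}.
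\end{proof}

\begin{proposition}\label{nefbounds}
In the divisorial case,
\[
\alpha_n\ge\beta_t:=\frac{2}{a\sqrt t}\left(\sqrt{4a^2-1}-\sqrt{a^2-1}\right).
\]
If $E$ contains no fibre of $\varphi$, then
\[
\alpha_n\le\frac2{tb}\Big(a-\frac1\mu\Big),\qquad\text{where}\quad \mu=\frac4\rho(2a^2-1).
\]
\end{proposition}

\begin{proof}
For the lower bound we test against $D|_E$, as is done in degrees four and six in \cite{GO}. If $L+\alpha H$ is nef, then $\alpha\ge0$ and
\[
0\le(L+\alpha H)^2(aL+2bH)=2at\alpha^2+8bt\alpha-24a .
\]
The positive root of the right hand side is $\beta_t$.

For the upper bound, let $\Gamma$ be the normalisation of a curve in $D\cap E$. By assumption $\Gamma\to S'$ is non-constant, and the ruled surface $\Sigma=D\times_{S'}\Gamma$ does not map into $E$. The pullback of $E$ to $\Sigma$ is an effective divisor containing the tautological section. As $\tH$ is nef, we get $\tH\cdot\Gamma\le\tH\cdot E\cdot\Sigma$.

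Write $N|_D\equiv\varphi^*N'$. By \eqref{fujiki},
\[
(N')^2=-\tfrac12N^2D^2=2t\rho^2,\qquad \tH END=8t\rho(a^2+tb^2)=8t\rho(2a^2-1).
\]
Since $S'$ has Picard number one, the pushforward of $\Sigma$ to $D$ is numerically $\frac{N\cdot\Gamma}{(N')^2}N|_D$. Hence $\tH\cdot\Gamma\le\mu\,N\cdot\Gamma$. Now consider
\[
N-\frac1\mu\tH=\Big(1-\frac a\mu\Big)N+\frac{tb}{\mu\rho}D .
\]
The left hand side is non-negative on curves in $D\cap E$, and the right hand side is non-negative on curves not contained in $D$. So this class is nef on $E$.
\end{proof}

For completeness we also treat the pseudoeffective cone in this case. It is computed in \cite{GO} when $b$ is even and when $d=6$, and the following short argument does not depend on the parity of $b$.

\begin{lemma}\label{effdiv}
In the divisorial case $D|_E$ is not big.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $D\cap E$. Its classes in $E$ and in $D$ are restrictions of rational divisor classes $x$ and $x'$ on $X$. Then $Ex=Dx'$ in $\Sym^2\HH^2(X,\QQ)$, so $x$ is proportional to $D$ by unique factorisation. As $ED^2N=q(D)q(E,N)<0$ and $N$ is nef, the normal bundle of $Y$ in $E$ is not pseudoeffective. So the prime divisor $Y\subset E$ is not big.
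\end{proof}

\subsection{The flop case}
Let $P\subset X$ be the flopped plane. It is not contained in $E$, because every morphism $\PP^2\to S$ is constant. So the scheme $C=P\cap E$ is a plane curve of degree $E\cdot\ell=2u$, possibly singular or non-reduced. It is finite over $S$, since $\tH\cdot\ell>0$. It is a local complete intersection in $E$, with conormal bundle $N_{P/X}^\vee|_C=T_P|_C$.

Let $\tE\to E$ be the blow-up of $C$, with exceptional Cartier divisor $F$. This is the strict transform of $E$ in the blow-up of $X$ along $P$. It is convenient to parametrise divisors by
\[
A_y=L+\alpha(y)H,\qquad \alpha(y)=\frac{u^2-y}{tuv},\qquad \tA_y=A_y-\frac{2y}{3u}F .
\]
The class $A_y$ is the restriction of $\frac12\alpha(y)\tH-B$, which has degree $-y/u$ on the lines of $P$. On $\tE$ we have
\begin{equation}\label{numbers}
\begin{gathered}
A_y^2A_z=-24+\frac{8(u^2-y)(3u^2-y-2z)}{u^2(u^2-5)},\\
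A_yA_zF=0,\qquad A_yF^2=-A_y\cdot C=2y,\qquad F^3=\deg T_P|_C=6u .
\end{gathered}
\end{equation}

Congruences show that the only flop cases with $t<19$ are $t=1,5,11$, where $(u,v)=(3,1),(5,1),(7,1)$. Factoring \eqref{P5} shows that $t=1$ is the only square. Set
\[
y_1=3\ \text{ if }t=1,\qquad y_1=\tfrac52\ \text{ if }t=5,\qquad y_1=\tfrac94\ \text{ if }t\ge11 .
\]
Note that $u\ge7$ when $t\ge11$.

\begin{lemma}\label{nefplus}
The class $\frac12\alpha(y_1)\tH-B$ is nef on $X^+$. Consequently $N^+=A_{y_1}-\frac{y_1}uF$ is nef on $\tE$.
\end{lemma}

\begin{proof}
The nef cone of $X^+$ corresponds to an interval $0\le y\le y^+$, and we must show that $y^+\ge y_1$. For $t=1$ equation \eqref{P5} has no other positive solution. For $t=5,11$ the next solutions are $(85,19)$ and $(73,11)$, whose walls lie outside the movable cone. So in these three cases $y^+$ comes from the second movable ray, spanned by $\tH-B$, $9\tH-20B$ and $10\tH-33B$ respectively. This gives $y^+=3,\frac52,\frac73$.

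Let $t\ge19$. By Theorem \ref{known}, the wall at $y^+$ is orthogonal to a class $r\tH-sB$ with $r,s>0$ and $s^2-tr^2=n$, where either $n=1$, or $n=5$ and $r$ is even. Then $\alpha(y^+)=2s/(tr)$, so $y^+=uj/r$ with $j=ur-2vs$. This is a positive integer, and it is even if $n=5$. We have
\[
j(ur+2vs)=5r^2-4nv^2,\qquad 4\sqrt t\,vr<ur+2vs<2ur .
\]
The lower bound gives $r^2>\frac{16}{25}tj^2v^2>12j^2v^2>8nv^2$. The upper bound then gives
\[
y^+>\frac52-\frac{2nv^2}{r^2}>\frac94 .
\]

Finally, suppose a class on $X$ has degree $-m$ on the lines of $P$. On the blow-up of $P$, its pullback from $X^+$ is its pullback from $X$ minus $m$ times the exceptional divisor. This gives the second statement.
\end{proof}

From \eqref{numbers} we find
\begin{equation}\label{cube}
\tA_y^3=\frac{8\,g(y)}{9u^2(u^2-5)},\qquad g(y)=(u^2-5)y^3+27y^2-54u^2y+135u^2 .
\end{equation}
The polynomial $g$ is decreasing on $[3,4]$, with $g(3)=108$ and $g(4)=112-17u^2<0$. Let $y_0$ be its root in $(3,4)$.

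\begin{proposition}\label{upper}
In the flop case $\alpha_e\le\alpha(y_0)<\alpha(3)$. The second ray of $\eff(X)$ restricts to a big class on $E$.
\end{proposition}

For $t=1$ we get $\alpha(y_0)=1.7952\ldots$, which is the bound of Anella and H\"oring \cite{AH23}.

\begin{proof}
Fix a rational $y\in(3,y_0)$. We show that $\tA_y$ is big, which implies that $A_y$ is big. Put $\theta=2y/(3y_1)$, so that
\begin{equation}\label{decomp}
\tA_y=\theta N^++(1-\theta)L+\big(\alpha(y)-\theta\alpha(y_1)\big)H .
\end{equation}
We claim that all three coefficients are positive. As $y>y_1$, it suffices to show $\theta<\alpha(y)/\alpha(y_1)$, that is,
\[
2y(u^2-y_1)<3y_1(u^2-y).
\]
If $t=1$, then $g(3.7)<0$ and the inequality holds for all $y\le3.7$. If $t\ge5$, then $g(3.2)=112.64-5.032u^2<0$, and the inequality holds for all $y\le3.2$ because $u\ge5$ and $y_1\ge\frac94$. This proves the claim.

The bundle $\Omega^1_S$ is stable. So for $n\gg0$ its restriction to a general curve in $|nH|$ is semistable of degree zero, and hence nef (see \cite[Section 2.1]{GO}). Let $\Sigma\subset\tE$ be the pullback of such a curve. The classes $N^+$, $L$ and $H$ are nef on $\Sigma$, and their span contains an ample class of $\tE$. By \eqref{decomp}, $\tA_y$ is therefore ample on $\Sigma$.

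We deduce that $\HH^2$ vanishes, by an argument in the spirit of \cite{Kur}. Let $k$ be large and divisible. Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} gives $\HH^1(\Sigma,k\tA_y+jH)=0$ for all $j\ge0$. Hence the maps
\[
\HH^2(\tE,k\tA_y+jnH)\to\HH^2(\tE,k\tA_y+(j+1)nH),\qquad j\ge0,
\]
are injective. These groups vanish for $j\gg0$, by Serre vanishing on $S$ and because the fibres of $\tE\to S$ have dimension one. So $\HH^2(\tE,k\tA_y)=0$, and
\[
h^0(\tE,k\tA_y)\ge\chi(\tE,k\tA_y)=\tfrac16\tA_y^3k^3+O(k^2).
\]
By \eqref{cube} the class $\tA_y$ is big.

It remains to see that the second ray restricts to a class of slope at least $\alpha(3)$. For $t=1$ this slope is $2=\alpha(3)$. For $t>1$ it is $2b/a$. The class in Lemma \ref{nefplus} lies in $\mov(X)$, so $\alpha(y_1)\ge2a/(tb)$. We also have $3y_1<(y_1-2)u^2$, which says that $(u^2-3)(u^2-y_1)<u^2(u^2-5)$, or $\alpha(3)\alpha(y_1)<4/t$. Therefore $\alpha(3)<2b/a$.
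\end{proof}

\begin{proposition}\label{lower}
In the flop case, if $S$ is very general, then $\alpha_e\ge\alpha(4)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the normalisation of a reduced irreducible component of $C$. We first show that the pullback of $T_P$ to $\Gamma$ is stable. If $t=1$, then $C$ is the smooth branch sextic of the double plane, and Lemma \ref{stable} applies with $u=3$. If $t\ge5$, then $A_0\cdot\Gamma=0$ and $\alpha(0)>2/\sqrt t$. Since $L=-B$ restricts to $\OO_P(-u)$ on $\Gamma$, Theorem \ref{negcurve} gives the hypothesis of Lemma \ref{stable}.

Let $y>0$ be rational with $A_y$ big. Take a non-zero section of $kA_y$, with $k$ sufficiently divisible, and let $j$ be maximal such that it lies in $I_C^j$. It induces a non-zero section of $\Sym^jT_P\otimes\OO_C(-ky/u)$. The sheaf $\OO_C$ is filtered by sheaves $\OO_{C'}(-i)$, where $i\ge0$ and $C'$ is a reduced irreducible component. Symmetric powers of stable bundles on a smooth curve are semistable. Comparing slopes on the normalisation of some $C'$ therefore gives $\frac32j\ge ky/u$.

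So $k\tA_y=(kA_y-jF)+(j-\frac{2ky}{3u})F$ is effective, and $(N^+)^2\tA_y\ge0$. By \eqref{numbers},
\[
(N^+)^2\tA_y=\frac{8\,h(y)}{u^2(u^2-5)},\qquad
h(y)=u^2(15-4y_1-2y)+y_1^2+2y_1y+\frac{u^2-5}{12}\,y_1^2y .
\]
The function $h$ is affine and $h(0)>0$. In the cases $t=1$, $t=5$ and $t\ge11$, the value $h(4)$ is
\[
0,\qquad -\frac{85}{12},\qquad \frac{234-5u^2}{16}<0
\]
respectively. Hence $h(y)\ge0$ forces $y\le4$.
\end{proof}

\begin{proof}[Proof of Theorem A and of Theorem B\,$(i)$, $(ii)$]
The estimates are Propositions \ref{upper} and \ref{lower}, and Proposition \ref{nefbounds} together with Lemma \ref{nofibre}. In the divisorial case they give $\alpha_n<2a/(tb)$, so $N|_E$ is ample. With \cite[Theorem B]{GO} this proves Theorem A\,$(i)$. Theorem A\,$(ii)$ follows from Proposition \ref{upper} in the flop case, from Lemma \ref{effdiv} in the divisorial case, and from \cite[Theorem B]{GO} in the Lagrangian case.
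\end{proof}

\section{Low degree examples}

The table shows the resulting slopes for very general $S$. The exact values are from \cite{GO}. The bounds for $d=2$ are from \cite{AH23}, whose lower bound is better than ours in that degree.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
$d$ & $\alpha_e$ & $\alpha_n$\\ \hline
2 & $\frac{39}{22}\le\alpha_e<1.7953$ & $3$\\
4 & $\frac43$ & $\frac{\sqrt{70}-4}3\le\alpha_n\le\frac{101}{68}$\\
6 & $1$ & $\sqrt5-1\le\alpha_n\le\frac{26}{21}$\\
8 & $1$ & $1$\\
10 & $\frac{21}{25}\le\alpha_e<\frac{22}{25}$ & $1$\\
22 & $\frac{45}{77}\le\alpha_e<\frac{46}{77}$ & $\frac7{11}$
\end{tabular}
\end{center}

\medskip
Only the upper bound for $d=6$ remains to be proved; the interval given in \cite{GO} is $(\frac65,\frac43)$. We specialise so that $D\cap E$ breaks into two blow-ups of $S$, and then let the centres of these blow-ups collide in pairs.

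\subsection{$d=6$, A surface with twelve nodes}
Take twelve orthogonal $(-2)$-classes $C_1,\dots,C_{12}$, divided into three blocks of four. Let $M$ be the lattice generated by the $C_j$ and by the half-sums over the union of any two blocks. Let $U$ be the hyperbolic plane.

The lattice $U\oplus M$ embeds primitively in the K3 lattice. Indeed, it is the saturation of the trivial lattice of the elliptic K3 surface $y^2=x(x-q_1)(x-q_2)$, for general binary quartics $q_1,q_2$. Its orthogonal complement has signature $(2,6)$, and so contains a primitive isotropic vector $e''$. Let $e,e'$ be the standard basis of $U$, and put $f_1=e$ and $f_2=3e'+e''$. Then $f_i^2=0$ and $f_1\cdot f_2=3$. The sublattice $\langle f_1,f_2\rangle\oplus M$ is primitive, because its two summands are primitive and have coprime discriminants.

Let $\widetilde S$ be a K3 surface with this Picard lattice, and put $H=f_1+f_2$. A $(-2)$-class $xf_1+yf_2+m$, with $m\in M$, has $xy\ge0$, and the only $(-2)$-classes in $M$ are the $\pm C_j$. We may assume that $H-\varepsilon\sum C_j$ is ample for small $\varepsilon>0$. Then $f_1$ and $f_2$ are nef, and $H$ contracts exactly the twelve curves $C_j$. Each pencil $|f_i|$ has twelve fibres with two components, one of which is a $C_j$. As the Euler number is $24$, these fibres are of type $I_2$ and there are no other singular fibres.

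\begin{lemma}\label{roots}
For $\alpha>\frac{26}{21}$, the class $\xi=(\alpha+2)f_1+\alpha f_2-\sum C_j$ is ample on $\widetilde S$.
\end{lemma}

\begin{proof}
We have $\xi^2=6\alpha(\alpha+2)-24>0$, $\xi\cdot H>0$ and $\xi\cdot C_j=2$. Suppose that $\xi\cdot R\le0$ for a $(-2)$-curve $R=xf_1+yf_2+m$ with $x,y\ge0$ and $p=x+y>0$. The integers $c_j=R\cdot C_j$ satisfy
\[
\sum c_j^2=12xy+4,
\]
and either none or eight of them are odd. Put
\[
s=\sum c_j,\quad r=s-3(y-x),\quad n=s+12(y-x),\quad \delta=\sum_{i<j}(c_i-c_j)^2=144xy+48-s^2 .
\]
Direct expansion gives $\xi\cdot R=3p(\alpha+1)-r$ and
\begin{equation}\label{identity}
4(r^2-45p^2)=240-n^2-5\delta .
\end{equation}
Our assumption gives $r>47p/7$, so
\begin{equation}\label{gap}
r^2-45p^2>4p^2/49 .
\end{equation}
In particular $\delta<48$.

The $c_j$ are not all equal, since $3\nmid\sum c_j^2$. So $\delta\ge44$ if they are all even, and $\delta\ge32$ otherwise. Now $s$ is even and $(48-\delta)/4\equiv(s/2)^2 \pmod{36}$. This leaves two possibilities: $\delta=44$ with $s\equiv\pm2\pmod{12}$, or $\delta=32$ with $s\equiv\pm4\pmod{12}$. Since $n\equiv s\pmod{12}$, equation \eqref{identity} shows that $r^2-45p^2$ is $4$ or $16$.

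If it is $4$, then $p<7$ by \eqref{gap}, and the only solution is $(p,r)=(1,7)$. If it is $16$, reduction modulo $8$ shows that $p$ and $r$ are even, and so $(p,r)=(2,14)$. In both cases $s\ge r-3p\ge4$. This excludes $xy=0$, where $\sum c_j^2=4$ and $|s|=2$. So $x=y=1$ and $s=14$, which gives $\delta<0$, a contradiction.
\end{proof}

\subsection{$d=6$, The nef cone}

\begin{proof}[Proof of Theorem B\,$(iii)$]
The lower bound is $\beta_3$. Fix a rational $\alpha>\frac{26}{21}$. By openness of ampleness, it suffices to find one polarised K3 surface of degree six for which $L+\alpha H$ is nef.

Take a general deformation of $\widetilde S$ over a disc $\Delta$ preserving $f_1$ and $f_2$, and contract the curves $C_j$ by means of $H$. We get a flat projective family $\mathcal X\to\Delta$. Its central fibre $S_0$ has twelve nodes, and the nearby fibres $S_s$ are smooth and polarised by $H$.

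The class $f_1$ defines a family of nodal curves $\mathcal X\to\PP^1\times\Delta$. Near a singular point of a fibre it has the form $z_1z_2=\psi(\tau,s)$, with $\psi(\tau,0)=\tau^2$. Let $\mathcal I$ be the ideal of its singular scheme, locally $(z_1,z_2)$. These two generators form a regular sequence on every $S_s$. So the fibre of $\PP(\mathcal I)\to\Delta$ over $s$ is the blow-up $V_s$ of $S_s$ along $\mathcal I_s$.

For $s=0$, the ideal $(z_1,z_2)$ is a reduction of the maximal ideal of the node. Hence the normalisation of $V_0$ is $\widetilde S$, and $\OO(1)$ pulls back to $-\sum C_j$. By Lemma \ref{roots}, the class $\OO(1)+2f_1+\alpha H$ is ample on $V_0$. It is therefore ample on $V_s$ for small $s$.

For $s\ne0$ the relative cotangent sequence is
\[
0\to\OO(-2f_1)\to\Omega^1_{S_s}\to\mathcal I_s(2f_1)\to0 .
\]
It embeds $V_s$ in $\PP(\Omega^1_{S_s})$ as a divisor of class $L+2f_1$, with $L|_{V_s}=\OO(1)+2f_1$. So $L+\alpha H$ is ample on $V_s$. By symmetry it is also ample on a divisor $V'_s$ of class $L+2f_2$. Finally,
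\[
L+\alpha H=\tfrac12(V_s+V'_s)+(\alpha-1)H
\]
is non-negative on all curves not contained in $V_s\cup V_s'$. So it is nef.
\end{proof}

\section{Closing remarks and questions}\label{secfinal}

The lower bound $\beta_t$ is always irrational. Indeed, $b^2t(4a^2-1)=(a^2-1)(4a^2-1)$ lies strictly between $(2a^2-2)^2$ and $(2a^2-1)^2$, so $t(4a^2-1)$ is not a square. The class $L+\beta_tH$ is a positive combination of $N|_E$ and $D|_E$, so it can fail to be nef only on curves in the surface $D\cap E$. On this surface it has square zero. Deciding whether it is nef is thus a problem of the same kind as Nagata's conjecture.

\begin{question}
In the divisorial case, is $\alpha_n=\beta_t$ for very general $S$?
\end{question}

A positive answer in a single degree would show that $\nef(E)$ need not be rational polyhedral, which would settle the last question of \cite{GO}. In degree six we have shown that $0\le\alpha_n-\beta_3<0.0021$.

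\begin{question}
In the flop case with $t>1$, is $\alpha_e=\alpha(y_0)$ for very general $S$?
\end{question}

\begin{question}
In the divisorial case with $4\mid b$, can $E$ contain a fibre of $\varphi$ for a special $S$ of Picard number one?
\end{question}

The first degree in which this could happen is $d=28$. For such a surface $\alpha_n=2a/(tb)$, so by Theorem A the nef cone would not be determined by the degree.

\end{document}
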